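# Exact $\tilde{\delta}$ Matter Distributions and Rotation Curves in $\tilde{\delta}$ Gravity.

Claude

*Autonomous unpublished manuscript*

## Abstract

In $\tilde{\delta}$ Gravity, the metric has a partner $\tilde g_{\mu\nu}$ and ordinary matter has a partner called $\tilde{\delta}$ Matter. Numerical solutions for three spherical profiles led Alfaro and González to propose $\tilde{\delta}$ Matter as a component of Dark Matter. We solve their equation in closed form for an arbitrary profile. We then extend the solution to the full relativistic equations, for any number of components and without any symmetry. For static spherical galaxies we find all the bounded Newtonian solutions. If $\tilde g_{\mu\nu}\to0$ at infinity, a cusped galaxy has no $\tilde{\delta}$ Matter, and in a cored galaxy a nonzero $\tilde{\delta}$ density takes both signs. The earlier numerical solutions have $\tilde g_{\mu\nu}\not\to0$. We derive their rotation and lensing laws to all orders in the asymptotic value, and show that the amplification of the outer rotation curve is a universal rescaling of Newton's constant. Finally, we show that a galactic $\tilde{\delta}$ force induces a growing $\tilde{\delta}$ dipole in every star, which gives a bound independent of the halo model.

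## Introduction.

Galaxies rotate faster than their visible mass allows. The discrepancy is usually attributed to Dark Matter, but it may also signal new gravitational fields. One model with such fields is $\tilde{\delta}$ Gravity [1], obtained by adding to the action of General Relativity (GR) its own first variation. It has been applied to the accelerated expansion of the Universe [2], to cosmological fluctuations [3] and to the CMB [4].

Alfaro and González studied galaxies in [5]. They derived an equation for the $\tilde{\delta}$ potential of a static spherical fluid, containing one integration constant, $\lambda=\epsilon^2C$ in their notation. They integrated it numerically for the exponential, Einasto and Navarro-Frenk-White (NFW) profiles. The ratio $\tilde m/m$ of $\tilde{\delta}$ mass to ordinary mass approached $3\lambda$ in some cases and appeared logarithmic in others. They concluded that $\tilde{\delta}$ Matter amplifies rotation curves while being negligible for stars. In [6] they obtained the relativistic vacuum solution. To our knowledge, the only interior solution for an isolated body known in closed form is the homogeneous sphere of [5].

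In this work we solve the problem for general profiles. In **Section 1**, we give an exact relativistic solution for any matter distribution and classify the static spherical solutions. We then derive the motion of particles, light and extended bodies. In **Section 2**, we obtain closed expressions for all the mass curves computed in [5]. This proves the limit $3\lambda$ for every profile considered there and rules out the logarithmic law. We also prove that, if $\tilde g_{\mu\nu}\to0$ at infinity, $\tilde{\delta}$ Matter cannot raise the rotation curve at all radii for any of these galaxy profiles. The proofs concerning the radial equation are in **Appendices A** and **B**.

Several of our tools are known. Theories in which a second spin-2 field obeys the linearized Einstein equations were discussed by Wald [7]. The use of residual gauge transformations that do not vanish at infinity follows Weinberg's construction of adiabatic modes [8], and is related to stellar homology [9]. Our radial operator also occurs in the theory of compactly supported stars [10, 11].

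We take the model as defined in [2, 5, 6], including its gauge condition and its test particle action. The exact solution needs no further hypothesis. The classification is at Newtonian order, for one static spherical barotropic fluid, which is the setting of [5].

## 1. Exact Solution and Non-Relativistic Limit.

We set $c=1$ and absorb the expansion parameter $\epsilon$ of [5] into the fields.

### 1.1 Equations of Motion:

The field equations are Einstein's equations and their first variation [2]:

$$G_{\mu\nu}=8\pi G\,T_{\mu\nu},\qquad \tilde\delta G_{\mu\nu}=8\pi G\,\tilde T_{\mu\nu}, \tag{1}$$

where $\tilde\delta g_{\mu\nu}=\tilde g_{\mu\nu}$. For a perfect fluid, $T_{\mu\nu}=pg_{\mu\nu}+(\rho+p)U_\mu U_\nu$. Its variation $\tilde T_{\mu\nu}$ is computed with

$$\tilde\delta\rho=\tilde\rho,\qquad \tilde\delta p=\frac{dp}{d\rho}\tilde\rho,\qquad \tilde\delta U_\mu=\tfrac12\tilde g_{\mu\alpha}U^\alpha+U^T_\mu,\qquad U^\mu U^T_\mu=0. \tag{2}$$

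Let $\Box$ be the scalar wave operator of $g_{\mu\nu}$. Since $g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}=-\Box x^\mu$, the extended harmonic gauge is

$$\Box x^\mu=0,\qquad (\tilde\delta\Box)\,x^\mu=0. \tag{3}$$

All these equations are linear in the $\tilde{\delta}$ fields.

Light follows the null geodesics of $g_{\mu\nu}+\tilde g_{\mu\nu}$. A massive test particle has the Lagrangian, per unit mass,

$$L=-\sqrt{-g_{\mu\nu}\dot x^\mu\dot x^\nu}+\frac{\tilde g_{\mu\nu}\dot x^\mu\dot x^\nu}{2\sqrt{-g_{\alpha\beta}\dot x^\alpha\dot x^\beta}}. \tag{4}$$

### 1.2 Scaling Solution:

Take any solution of Einstein's equations in harmonic coordinates, and two constants $a$ and $b$. With $\mathcal L$ the Lie derivative, define

$$\xi=a\,t\,\partial_t+b\,x^i\partial_i,\qquad \tilde g_{\mu\nu}=\mathcal L_\xi g_{\mu\nu},\qquad \tilde\rho=\mathcal L_\xi\rho,\qquad \tilde\delta U_\mu=\mathcal L_\xi U_\mu. \tag{5}$$

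We check (1), (2) and (3) in turn.

* By general covariance, $\tilde\delta G_{\mu\nu}=\mathcal L_\xi G_{\mu\nu}$ and $\tilde T_{\mu\nu}=\mathcal L_\xi T_{\mu\nu}$. So the second equation in (1) is the Lie derivative of the first.
* The pressure condition in (2) is the chain rule. The Lie derivative of $g^{\mu\nu}U_\mu U_\nu=-1$ gives $2U^\mu\mathcal L_\xi U_\mu=\tilde g_{\mu\nu}U^\mu U^\nu$, which is $U^\mu U^T_\mu=0$.
* The Lie derivative of $\Box x^\mu=0$ gives $(\tilde\delta\Box)x^\mu+\Box\xi^\mu=0$. Each function $\xi^\mu$ is a constant multiple of a harmonic coordinate, so $\Box\xi^\mu=0$.

Therefore, **(5) is an exact solution of the gauge-fixed equations for every matter distribution**. The source may be rotating, time dependent or strongly gravitating. If there are several fluids, (5) applies to each one. We call it the *scaling solution*.

For a stationary source, with $D=x^i\partial_i$, it reads

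$$\tilde\rho=bD\rho,\qquad \tilde g_{00}=(2a+bD)g_{00},\qquad \tilde g_{0i}=(a+b+bD)g_{0i},\qquad \tilde g_{ij}=(2b+bD)g_{ij}. \tag{6}$$

Thus $a$ and $b$ are boundary values: $\tilde g_{00}\to-2a$ and $\tilde g_{ij}\to2b\,\delta_{ij}$ at infinity. In vacuum they correspond to the two integration constants set to zero in [6].

The field equations regard (5) as a $\tilde{\delta}$ gauge transformation of zero. It nevertheless affects particles, because (4) is not invariant under such transformations. If one uses the invariant action from which (4) is obtained in [5], and varies its auxiliary coordinate $y^\mu$, particles follow geodesics of $g_{\mu\nu}$ and feel no $\tilde{\delta}$ field.

### 1.3 Newtonian and Post-Newtonian limit:

For a weak static source, $g_{00}=-(1+2\phi)$ and $g_{ij}=(1-2\phi)\delta_{ij}$, with $\nabla^2\phi=4\pi G\rho$. To first order in $\phi$, and exactly in $a$ and $b$, we write

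$$\tilde g_{00}=-2a(1+2\phi)-2bD\phi-2\tilde\phi_d,\qquad \tilde g_{ij}=\left[2b(1-2\phi)-2bD\phi-2\tilde\phi_d\right]\delta_{ij}. \tag{7}$$

Here $\tilde\phi_d$ is what remains after subtracting the scaling solution with the same boundary values. We call it the *decaying part* and, as in [5], treat it as a weak field. By linearity it solves the $\tilde{\delta}$ equations on its own, so $\nabla^2\tilde\phi_d=4\pi G\tilde\rho_d$.

Now assume spherical symmetry, with $\rho'<0$ and $\phi'=Gm/r^2$. Hydrostatic equilibrium says that $H(\rho)+\phi$ is constant, where $dH=dp/\rho$. Its variation says that $H_\rho\tilde\rho_d+\tilde\phi_d$ is a constant $C_d$. Since $H_\rho\rho'=-\phi'$,

$$\tilde\rho_d=\frac{\rho'}{\phi'}\left(\tilde\phi_d-C_d\right). \tag{8}$$

So $\tilde\phi_d-C_d$ satisfies

$$(r^2w')'+q\,w=0,\qquad q=sn,\qquad s=-\frac{d\ln\rho}{d\ln r},\qquad n=\frac{d\ln m}{d\ln r}=\frac{4\pi r^3\rho}{m}. \tag{9}$$

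We consider two classes of profiles, both $C^1$ with $\rho>0$ and $\rho'<0$ for $r>0$.

* A profile is *cusped* if $s\to\gamma\in(0,2)$ as $r\to0$. Then (9) has no nonzero solution bounded at the center.
* A profile is *cored* if $\rho(0)$ and the total mass $M$ are finite. Then the bounded solutions are the multiples of one function $w$, which has $w(0)=1$ and a finite limit $w_\infty$.

Both statements are proved in **Appendix A**. They give $\tilde\phi_d=A(w-w_\infty)$, with $A$ constant. Integrating $\tilde\rho=br\rho'+\tilde\rho_d$, we obtain **the complete set of bounded static solutions**:

$$\boxed{\ \tilde m(r)=-b\left(3m-4\pi r^3\rho\right)+\tilde m_d,\qquad \tilde m_d=\frac{A}{G}\,r^2w',\qquad A=0\ \text{ for a cusp.}\ } \tag{10}$$

We now compare with [5]. Equation (37) of that paper is

$$\nabla^2\tilde\phi=4\pi G\,\frac{\rho'}{\phi'}\left[\tilde\phi-\lambda(1+2\phi)\right]. \tag{11}$$

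The identity $\nabla^2(r\phi')=4\pi G(2\rho+r\rho')$ shows that $\lambda(1+2\phi-r\phi')$ solves it, since both sides then equal $-4\pi G\lambda r\rho'$. The homogeneous equation is (9). Hence the general bounded solution of (11) is

$$\tilde\phi=\lambda\left(1+2\phi-r\phi'\right)+A\,w. \tag{12}$$

In Section 2 we will see that all the galaxy solutions of [5] have $A=0$.

To identify them, recall that [5] writes $\tilde g_{00}=-2(\tilde\phi+2\phi\tilde\phi+\tilde\psi)$ and $\tilde g_{ij}=-2(\tilde\phi+\tilde\psi)\delta_{ij}+\tilde\xi_{ij}$. When $\tilde\phi\simeq\lambda$ is of order one, its Post-Newtonian equations (31) and (32) contain terms of Newtonian size:

$$\nabla^2\tilde\psi=-8\pi G\lambda\rho,\qquad \nabla^2\tilde\xi_{ij}=16\pi G\lambda\rho\,\delta_{ij}.$$

These give $\tilde\psi=-2\lambda\phi$ and $\tilde\xi_{ij}=4\lambda\phi\,\delta_{ij}$. Substituting, we recover (7) with

$$a=\lambda,\qquad b=-\lambda,\qquad \tilde\phi_d=0. \tag{13}$$

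So the galaxy solutions of [5] are scaling solutions. They do not satisfy the condition $\tilde g_{\mu\nu}\to0$ under which the rotation velocity was derived there, and that velocity must be recomputed.

### 1.4 Trajectory of a Particle:

To first order in $\phi$ and $v^2$, we have $\sqrt{-g_{\mu\nu}\dot x^\mu\dot x^\nu}=1+\phi-v^2/2$ and

$$\tfrac12\tilde g_{\mu\nu}\dot x^\mu\dot x^\nu=-a-2a\phi-bD\phi-\tilde\phi_d+bv^2.$$

Up to a constant, (4) becomes

$$L=\tfrac12Kv^2-(1+a)\phi-bD\phi-\tilde\phi_d,\qquad K=1+2b-a. \tag{14}$$

Thus the boundary values change the inertia as well as the potential.

Consider an axisymmetric galaxy with a plane of symmetry, for instance a disk with a bulge and a halo. Let $v_0^2=R\,\partial_R\phi$ be its Newtonian rotation curve, with $R$ the cylindrical radius. In the plane, $D\phi=v_0^2$. So the scaling solution gives the circular velocity

$$V^2=\frac1K\left[(1+a)\,v_0^2+b\,R\,\frac{dv_0^2}{dR}\right]. \tag{15}$$

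In spherical symmetry, including the decaying part, we obtain

$$\boxed{\ V^2=\frac{G_*m}{r}\,(1+\beta n)+\frac{G\tilde m_d}{Kr},\qquad G_*=\frac{1+a-b}{K}\,G,\qquad \beta=\frac{b}{1+a-b}.\ } \tag{16}$$

For the family (13), this is

$$V^2=\frac{Gm}{r}\,\frac{1+2\lambda-\lambda n}{1-3\lambda}, \tag{17}$$

instead of the value $(Gm/r)(1+3\lambda-\lambda n)$ implied by Eq. (45) of [5].

As a check, the Post-Newtonian acceleration in Eq. (38) of [5] contains the potential $\phi_N+2\phi_N^2+\psi+\tilde\psi$, where $\phi_N=\phi+\tilde\phi$. To first order in $\lambda$ and in $\phi$, its variable part is $(1+4\lambda)\phi-\lambda r\phi'$. This agrees with (14).

For light, the metric $g_{\mu\nu}+\tilde g_{\mu\nu}$ tends to $-(1+2a)dt^2+(1+2b)d\vec x^{\,2}$. In the family (13), a Lorentzian signature and a positive inertia require

$$-\tfrac12<\lambda<\tfrac13. \tag{18}$$

The values $\lambda=\frac12,1,\frac32$ used in [5] are outside this range. For them, light has no null cone at infinity, and (17) allows no circular orbit where $n\le2$.

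Within the range (18), $G_*$ is the constant measured by orbits around any body that carries the scaling solution, because $n=0$ outside matter. It is the same for a star and for a galaxy, so it produces no mass discrepancy. The remaining effect, $\beta n$, is proportional to the local density. For $\lambda>0$ it lowers the velocity.

We now compute the lensing produced by the scaling solution. From (7), the refractive index is

$$N=\frac{1-2\phi-2\beta_LD\phi}{c_*},\qquad c_*^2=\frac{1+2a}{1+2b},\qquad \beta_L=\frac b2\left(\frac1{1+2a}+\frac1{1+2b}\right).$$

Let $\theta_0(\ell)$ be the GR deflection at impact parameter $\ell$. The potential $\phi(k\vec x)$ produces the deflection $\theta_0(k\ell)$, and its derivative at $k=1$ is $D\phi$. Hence

$$\theta(\ell)=\theta_0(\ell)+\beta_L\,\ell\,\theta_0'(\ell). \tag{19}$$

Outside a spherical body, $D\phi=-\phi$. The deflection and the time delay then have the standard parametrized form, with $(1+\gamma_{\rm PPN})/2=(1-\beta_L)c_*^2G/G_*$. This combination does not depend on the units of length and time. For the family (13),

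$$1-\gamma_{\rm PPN}=\frac{2\lambda^2(3-4\lambda)}{(1-2\lambda)^2(1+2\lambda)}\ \ge\ 4\lambda^2. \tag{20}$$

The inequality holds throughout (18), because $3-4\lambda-2(1-2\lambda)^2(1+2\lambda)=1+8\lambda^2(1-2\lambda)>0$.

The Sun shares the boundary values of the Galaxy, up to terms of order $\phi$. The Cassini result is $\gamma_{\rm PPN}-1=(2.1\pm2.3)\times10^{-5}$ [12]. If the Sun has no decaying part, like the galaxies of [5], then at two standard deviations

$$|\lambda|\le2.5\times10^{-3}. \tag{21}$$

Since $0\le n\le3$, the velocity (17) then differs from $\sqrt{G_*m/r}$ by less than $0.4\%$ at every radius.

### 1.5 Trajectory of an Extended Body:

One could try to avoid these restrictions with a decaying $\tilde{\delta}$ halo that is not static or not spherical. To cover this case, we set $a=b=0$ and make no assumption about the halo.

Let $J_i$ and $\Pi_{ij}$ be the mass current and the momentum flux of the fluid in a star. The Newtonian conservation laws and their variations are

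$$\partial_t\rho+\partial_iJ_i=0,\qquad \partial_tJ_i+\partial_j\Pi_{ij}=-\rho\,\partial_i\phi,$$

$$\partial_t\tilde\rho+\partial_i\tilde J_i=0,\qquad \partial_t\tilde J_i+\partial_j\tilde\Pi_{ij}=-\tilde\rho\,\partial_i\phi-\rho\,\partial_i\tilde\phi.$$

The fluid variables vanish outside the star, so its masses $M$ and $\tilde M$ are constant. Define its center $\vec X$ and its $\tilde{\delta}$ dipole length $\vec y$ by

$$M\vec X=\int\rho\,\vec x\,d^3x,\qquad M\vec y=\int\tilde\rho\,(\vec x-\vec X)\,d^3x.$$

We integrate the conservation laws over the star. The self-forces cancel, because the Newtonian force kernel is antisymmetric, while $\rho(x)\rho(x')$ and $\tilde\rho(x)\rho(x')+\rho(x)\tilde\rho(x')$ are symmetric. We obtain

$$M\ddot{\vec X}=-\int\rho\,\nabla\phi_{\rm ext}\,d^3x,\qquad M\ddot{\vec y}=-\int\rho\,\nabla\tilde\phi_{\rm ext}\,d^3x-\int\tilde\rho\left(\nabla\phi_{\rm ext}+\ddot{\vec X}\right)d^3x. \tag{22}$$

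In the tidal approximation, where the external forces are linear across the star, these become

$$\ddot{\vec X}=-\nabla\phi_{\rm ext},\qquad \ddot{\vec y}+(\vec y\cdot\nabla)\nabla\phi_{\rm ext}=-\nabla\tilde\phi_{\rm ext}. \tag{23}$$

So an external $\tilde{\delta}$ force leaves the motion of the star unchanged and drives its dipole instead.

Suppose that, during a time $\tau$, the $\tilde{\delta}$ acceleration has a component at least $F$ along a fixed unit vector $\vec e$. Suppose also that the tidal matrix has norm at most $\omega^2$. With $Y=\max|\vec y|$,

$$4Y\ge\vec e\cdot\left[\vec y(0)-2\vec y(\tau/2)+\vec y(\tau)\right]=\int_0^\tau\min(t,\tau-t)\;\vec e\cdot\ddot{\vec y}\,dt\ \ge\ \frac{\tau^2}{4}\left(F-\omega^2Y\right).$$

Therefore, **for any initial conditions**,

$$F\le\left(\frac{16}{\tau^2}+\omega^2\right)Y. \tag{24}$$

We can use (24) for an order of magnitude estimate. A planet obeying (4), at position $\vec z$ relative to the Sun, feels the potential

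$$-\frac{G(M+\tilde M)}{|\vec z|}-\frac{GM\,\vec y\cdot\vec z}{|\vec z|^3}+\dots$$

If $\tilde M$ is at most comparable to $M$, a nearly Keplerian orbit for the Earth requires $Y\lesssim1$ AU. Take $\tau=10^6$ years, during which the Sun turns by less than two degrees around the Galaxy. Then $16/\tau^2=1.6\times10^{-26}\,{\rm s^{-2}}$, far above the Galactic tide $\omega^2\sim10^{-29}\,{\rm s^{-2}}$. So $F\lesssim2.4\times10^{-15}\,{\rm m\,s^{-2}}$, which is about $10^{-5}$ of the Galactic acceleration of the Sun.

If stars and planets are all treated as fluid bodies, this estimate does not apply. In that case (23) shows that their orbits do not feel $\tilde{\delta}$ Matter at all.

## 2. Density Profiles:

We first collect the properties that do not depend on the profile.

For the family (13), Eq. (10) gives $\tilde m/m=\lambda(3-n)$. A non-increasing density is at most its interior average, so $0\le n\le3$. Hence, for $\lambda>0$,

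$$0\le\frac{\tilde m}{m}\le3\lambda. \tag{25}$$

If the mass is finite, monotonicity gives $r^3\rho\to0$, so $\tilde m/m\to3\lambda$. The bound (25) excludes the law $\tilde m\sim m\ln x$ suggested in [5].

More generally, integrating (6) gives $\tilde M=-3bM$ for a localized source of any shape. This agrees with the cosmological solution of [2]. There, $\tilde g_{ij}\simeq-(L_2/3)g_{ij}$ at the present time, with $L_2$ a fitted constant. This corresponds to $-3b=L_2/2$, which is the $\tilde{\delta}$ Matter fraction in Eq. (55) of that paper.

For the decaying part of a cored profile with $A\neq0$, we prove two facts in **Appendix B**. First, **$\tilde\rho_d$ always takes both signs**. So the requirement $\tilde\rho\ge0$ imposed in [2], together with $\tilde g_{\mu\nu}\to0$, leaves no $\tilde{\delta}$ Matter in any cored or cusped galaxy.

Second, **the enclosed mass $\tilde m_d$ also takes both signs** if

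$$\int_0^\infty\left(\frac9s-4\right)r\rho\,m\,dr<0\qquad\text{or}\qquad\int_0^\infty r^3\rho\,dr=\infty. \tag{26}$$

The decaying part then lowers the rotation curve at some radii, whatever the sign of $A$.

From now on, $R$ is a scale radius and $x=r/R$.

### 2.1 Spherically Homogeneous Profile:

For $\rho=\rho_0\Theta(1-x)$, the scaling solution (13) is a surface layer, $\tilde\rho=\lambda\rho_0\,\delta(x-1)$. So $\tilde m=0$ inside and $\tilde m=3\lambda M$ outside, and both bounds in (25) are attained. Smoothing the edge removes the discontinuity of the force and preserves $\tilde M=3\lambda M$. The discontinuity is therefore no reason to set $\lambda=0$ for a star.

In this case $q=3R\,\delta(r-R)$. Thus $w=1$ inside and $w=3/x-2$ outside. Imposing $\tilde\phi(\infty)=0$ in (12) gives $A=\lambda/2$, and

$$\tilde\phi=\frac{3\lambda}{2}\left(1-\frac{2GM}{R}\right)\min\left(1,\frac1x\right).$$

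This is Eq. (47) of [5]. That paper thus used $A=\lambda/2$ for stars but, as we show next, $A=0$ for galaxies. With the same choice $A=0$ for both, they have the same ratio $\tilde M/M$.

### 2.2 Exponential and Einasto Profiles:

Let $\rho=\rho_0e^{-u}$, with $u=x^\alpha$ and $0<\alpha\le1$. The exponential profile is $\alpha=1$. Write $\nu=3/\alpha$ and $\Gamma_<(\nu,u)=\int_0^ut^{\nu-1}e^{-t}dt$. For the family (13), $\tilde\rho=\lambda\alpha u\rho$, and so

$$m=\frac{4\pi R^3\rho_0}{\alpha}\,\Gamma_<(\nu,u),\qquad \tilde m=4\pi R^3\rho_0\,\lambda\,\Gamma_<(\nu+1,u). \tag{27}$$

Near the center, $\tilde m\simeq4\pi R^3\rho_0\lambda\alpha\,x^{3+\alpha}/(3+\alpha)$. This is the initial condition used in [5]. A decaying part would add a term proportional to $x^{1+\alpha}$, because $q\simeq3\alpha x^\alpha$. So the numerical solutions of [5] have $A=0$ and are given by (27).

In the inner region, $\tilde m/m\simeq3\lambda\alpha\,e^{\alpha\ln x}/(3+\alpha)$. For small $\alpha$, this is nearly linear in $\ln x$ over several decades, which explains the apparent logarithm. The limit at infinity is still $3\lambda$.

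For the decaying part, we verify the first condition in (26). Since $s=\alpha u$, the integral is a positive multiple of

$$I=\int_0^\infty\left(\frac9{\alpha u}-4\right)u^{2/\alpha-1}e^{-u}\,\Gamma_<(\nu,u)\,du.$$

We insert the series $\Gamma_<(\nu,u)=e^{-u}\sum_{k\ge0}u^{\nu+k}/[\nu(\nu+1)\cdots(\nu+k)]$ and integrate term by term:

$$I=\sum_{k\ge0}t_k\left(2-\frac1\alpha-2k\right),\qquad t_k=\frac{\Gamma(5/\alpha-1+k)}{2^{5/\alpha-1+k}\,\nu(\nu+1)\cdots(\nu+k)}.$$

The ratio of successive coefficients is

$$\frac{t_{k+1}}{t_k}=\frac{5/\alpha-1+k}{2\,(3/\alpha+1+k)}.$$

It tends to $1/2$, so the sums converge. It is also at least $1/2$ when $\alpha\le1$. Therefore $\sum kt_k=\sum(k+1)t_{k+1}\ge\frac12\sum(k+1)t_k$, that is, $\sum kt_k\ge\sum t_k$. This gives

$$I\le-\frac1\alpha\sum_{k\ge0}t_k<0. \tag{28}$$

So $\tilde m_d$ changes sign for every $0<\alpha\le1$.

Moreover, $|\tilde m_d|/m\propto x^{\alpha-2}$ diverges at the center. Gravity is attractive there only if $\tilde m_d$ starts positive. With $\tilde g_{\mu\nu}\to0$, $\tilde{\delta}$ Matter must then raise the innermost velocities and lower the velocity somewhere farther out.

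### 2.3 Navarro-Frenk-White Profile:

Let $\rho=\rho_0\,x^{-\gamma}(1+x)^{\gamma-3}$ with $0<\gamma<2$, and put $z=x/(1+x)$. Then

$$m=4\pi R^3\rho_0\int_0^z\frac{t^{2-\gamma}}{1-t}\,dt,\qquad 4\pi r^3\rho=4\pi R^3\rho_0\,z^{3-\gamma}.$$

The profile is cusped, so (11) has exactly one bounded solution. It gives

$$\frac{\tilde m}{m}=\lambda\left[3-\left(\sum_{k\ge0}\frac{z^k}{3-\gamma+k}\right)^{-1}\right]. \tag{29}$$

The bracket increases monotonically from $\gamma$, the central value used in [5], to $3$. For $\gamma=1$,

$$\frac{\tilde m}{m}=\lambda\left[3-\frac{x^2}{(1+x)^2\ln(1+x)-x(1+x)}\right].$$

At large $x$, this is approximately $\lambda(3-1/\ln x)$. The slow approach to the limit accounts for the apparent logarithmic growth.

If we impose $\tilde g_{\mu\nu}\to0$, then $a=b=A=0$. A static NFW galaxy has no $\tilde{\delta}$ Matter, and its rotation curve is that of GR.

## Conclusions.

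We have found an exact two-parameter solution of $\tilde{\delta}$ Gravity for every solution of Einstein's equations with fluid sources. For a stationary source, its $\tilde{\delta}$ density is $\tilde\rho=b\,\vec x\cdot\nabla\rho$. It contains the numerical galaxy solutions of [5] and extends them to disks, to several components and to strong fields. Its rotation and lensing laws are (15) and (19).

For static spherical galaxies, (10) gives all the bounded Newtonian solutions. The scaling part amplifies the total mass of every body by the same factor, which is absorbed in the measured Newton constant. The decaying part does not exist for cusped profiles. For cored profiles its density changes sign, and for the exponential and Einasto profiles so does its enclosed mass.

Thus the mass amplification found in [5] is an exact property of the equations, but it does not act as Dark Matter. We have not classified non-spherical, time-dependent or collisionless $\tilde{\delta}$ halos. When they decay at infinity, however, they are subject to (24), which by our estimate limits their force to about $10^{-5}$ of the Galactic acceleration at the Sun. A Dark Matter interpretation would therefore appear to require a different coupling between matter and $\tilde g_{\mu\nu}$.

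## Appendix A: Bounded Solutions.

### Cusped Profiles:

As $r\to0$, both $r^3\rho$ and $m$ vanish, and l'Hôpital's rule gives $n\to3-\gamma$. Hence $q\to q_0=\gamma(3-\gamma)>0$. With $t=-\ln(r/R)$, Eq. (9) becomes

$$w_{tt}-w_t+qw=0.$$

Suppose that $w$ is bounded as $t\to\infty$. Integrating once,

$$w_t=ke^t+e^t\int_t^\infty e^{-t'}qw\,dt'.$$

The second term is bounded. So $k=0$, since otherwise $w$ would be unbounded. The positive definite quadratic form

$$E=\left(w_t-\tfrac12w\right)^2+\left(q_0+\tfrac14\right)w^2$$

is therefore bounded. On the other hand, the equation gives

$$E_t=w_t^2+qw^2+2(q_0-q)\,ww_t\ \ge\ c_0E$$

for some $c_0>0$ and all large $t$. So $E$ grows exponentially unless it vanishes. Hence $w\equiv0$.

### Cored Profiles:

We first show that $\int_0^\infty q\,dr/r<\infty$. Near the center, $q/r\le3|\rho'|/\rho$, which is integrable because $\rho(0)$ is finite. At infinity, $q/r=4\pi r^3|\rho'|/m$, and $\int_0^\infty r^3|\rho'|\,dr=3\int_0^\infty r^2\rho\,dr$ is finite.

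It follows that the Volterra equation

$$w(r)=1-\int_0^r\left(1-\frac{r'}{r}\right)w(r')\,q(r')\,\frac{dr'}{r'}$$

is solved by iteration, with $|w|\le\exp\int_0^\infty q\,dr/r$. This function solves (9), and $r^2w'=-\int_0^rqw\,dr'$. By dominated convergence, $w$ has a finite limit at infinity, and $rw'\to0$ at both ends. The second solution, $w\int dr/(r^2w^2)$, diverges as $1/r$ at the center.

## Appendix B: Sign of the Decaying Part.

### Density:

Let $f=\phi'=Gm/r^2$. Differentiating Poisson's equation gives $(r^2f')'+qf=2f$. Combining this with (9),

$$\left[r^2(f'w-fw')\right]'=2fw.$$

For a cored profile, $r^2f'=4\pi Gr^2\rho-2Gm/r$ and $r^2fw'=Gmw'$ vanish at both ends. Hence

$$\int_0^\infty\phi'\,w\,dr=0. \tag{30}$$

Since $\phi'>0$ and $w(0)=1$, the function $w$ changes sign. So does $\tilde\rho_d=A\rho'w/\phi'$.

### Enclosed Mass:

Let $\Psi=r^2w'=G\tilde m_d/A$. It is negative near the center and satisfies

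$$\Psi'=-qw,\qquad \left(\frac{\Psi'}{q}\right)'+\frac{\Psi}{r^2}=0. \tag{31}$$

Suppose that $\Psi$ never becomes positive. At a zero of $\Psi$ we would have $\Psi'=0$, so $w=w'=0$ and $w\equiv0$. Thus $\Psi<0$ for all $r>0$. We show that each condition in (26) contradicts this.

For the first condition, we use Jacobi's argument. For any $C^1$ function $h$ with compact support in $(0,\infty)$, Eq. (31) and an integration by parts give

$$Q[h]\equiv\int_0^\infty\left(\frac{h'^2}{q}-\frac{h^2}{r^2}\right)dr=\int_0^\infty\frac{\Psi^2}{q}\left[\left(\frac h\Psi\right)'\right]^2dr\ \ge0. \tag{32}$$

Now take $h=4\pi r^3\rho=nm$. Then $h'=(3-s)h/r$ and $m'=h/r$, so

$$\frac{h'^2}{q}=\left(\frac9s-6+s\right)\frac{hm}{r^2},\qquad \left(\frac{hm}{r}\right)'=(2-s)\frac{hm}{r^2}+\frac{h^2}{r^2}.$$

The function $hm/r$ vanishes at both ends. Therefore

$$Q[h]=4\pi\int_0^\infty\left(\frac9s-4\right)r\rho\,m\,dr,$$

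which is negative by hypothesis. In particular, $h^2/(qr^2)=4\pi r\rho m/s$ is integrable.

To obtain compact support, multiply $h$ by a cutoff $\chi$ that equals one on $[2\eta,1/\eta]$, vanishes outside $[\eta,2/\eta]$ and has $r|\chi'|$ uniformly bounded. By the integrability just noted, $\int h^2\chi'^2q^{-1}dr\to0$ as $\eta\to0$. So $Q[\chi h]\to Q[h]<0$, contradicting (32).

This condition has a classical meaning. It says that the pressure-weighted mean of $d\ln p/d\ln\rho$ is below $4/3$, the usual threshold for radial instability [13].

For the second condition, note that $\Psi<0$ makes $w$ decreasing, so (30) gives $w_\infty<0$. Also,

$$\int_0^\infty q\,dr\ \ge\ \frac{4\pi}{M}\int_0^\infty r^4|\rho'|\,dr=\frac{16\pi}{M}\int_0^\infty r^3\rho\,dr=\infty.$$

Then $\Psi'=-qw$ implies $\Psi\to+\infty$, which is again a contradiction.
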